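\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cov}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Circle coverings at polynomial growth]{Circle coverings at polynomial growth:
an energy approach to Dvoretzky's problem for $n^\theta x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

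\begin{abstract}
We prove that for almost every $\theta>1$ and almost every $x$, the arcs of length $C/n$
centered at $\{n^\theta x\}$ cover every point of the circle infinitely often. This is the
order of the covering threshold for independent centers. Hauke, Shubin, Stefanescu and
Zafeiropoulos reached it for lacunary sequences and asked what happens for $n^\theta x$.

The same conclusion holds for powers of primes, and for
$n^\theta x+n^{\theta'}x'+\gamma_n$ with any $1<\theta<\theta'$, any shifts $\gamma_n$
and almost every $(x,x')$. Almost every quadratic polynomial covers with arcs of length
$n^{-1+\eps}$. For each fixed $\theta\ge1$, including $\theta=2$, we show that for almost
every $x$ the points which escape the arcs for every $C$ form a set of Hausdorff dimension
at most $1/2$.

The proofs rest on a deterministic inequality for planar sets that avoid many families of
parallel lines. It is obtained by following a renormalized Riesz energy down a tree of squares.
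\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Random covering}

For a real sequence $(\omega_n)_{n\ge1}$, define the \emph{covering constant}
\[
 \cov(\omega_n):=\sup_{\delta\in\R}\ \liminf_{n\to\infty}\ n\,\|\omega_n-\delta\|,
\]
where $\|\cdot\|$ is the distance to $\Z$. It is finite exactly when, for some $C$, every
point of $\R/\Z$ lies in infinitely many of the arcs of length $C/n$ centered at $\omega_n$.

Dvoretzky~\cite{Dv} asked which lengths give a covering when the centers are independent
and uniformly distributed, and Shepp~\cite{Sh} found the criterion. For lengths $c/n$ it
says that covering occurs if and only if $c\ge1$, so that $\cov(\omega_n)=1/2$ almost surely.
The difficulty lies in the word \emph{every}. Pairwise independence suffices to cover almost
every point. To cover all points by a union bound, one needs a given point to escape the
arcs up to the $N$-th with probability $o(1/N)$.

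\subsection*{Metric covering}

Now let $\omega_n=a_nx$, where $(a_n)$ is fixed and $x$ is typical. Fan, Schmeling and
Troubetzkoy~\cite{FST} proved covering with lengths $n^{-1+\eps}$ for $a_n=2^n$. Hauke,
Shubin, Stefanescu and Zafeiropoulos~\cite{HSSZ} proved that $\cov(a_nx)$ is bounded for
almost every $x$ whenever $(a_n)$ is lacunary. For lacunary integer sequences, Peres and
Yang~\cite{PY} then determined the order of the largest gap. These arguments use rapid
growth to make different blocks of the sequence nearly independent.

Problem~1 of~\cite{HSSZ} asks for which $x$ the centers $\{n^2x\}$ cover with lengths $C/n$,
and poses the same question for $\{n^\theta x\}$. Here the classical discrepancy
bound~\cite{EK} gives covering with lengths $n^{-1/2+\eps}$ for $\theta\ge1$ and almost
every $x$. Correlations of fixed order have been computed for high powers~\cite{LRT} and for
typical exponents~\cite{Shu,TY}. However, a moment of order $2k$ combined with a union bound
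stops at lengths $n^{-k/(k+1)}$, so no fixed moment leads to $1/n$ in this way.

Our main result gives a positive answer for almost every exponent $\theta>1$. Throughout the
paper, \emph{$q_n$ denotes either $n$ or the $n$-th prime}, and every statement holds for
both choices.

\begin{thm}\label{thm1}
For Lebesgue almost every $\theta>1$ there is a constant $C=C(\theta)$ such that, for almost
every $x\in\R$ and every $\delta\in\R$,
\[
 \|q_n^\theta x-\delta\|<\frac Cn\qquad\text{for infinitely many } n.
\]
Moreover, for almost every $\theta>1$,
\begin{equation}\label{dimx}
 \dimH\{x\in\R:\ \cov(q_n^\theta x)=\infty\}\le\frac12+\frac1{1+\theta}.
\end{equation}
\end{thm}

\begin{remark*}
The exponent of $n$ is best possible, because arcs of summable length cover only a null set
infinitely often. We do not prove that covering fails when $C$ is small. By \eqref{dimx},
$\cov(q_n^\theta x)$ is finite for almost every $x$ with respect to any Frostman measure of
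exponent greater than $\frac12+\frac1{1+\theta}$. No Fourier decay is required.
\end{remark*}

\subsection*{Two free coefficients}

What the proof needs is a second parameter, and this can be a coefficient in place of the
exponent. The exponents may then be fixed, and an arbitrary sequence may be added.

\begin{thm}\label{thm2}
Let $1\le\theta<\theta'$ and let $(\gamma_n)$ be any real sequence. Put
$\omega_n=q_n^\theta x+q_n^{\theta'}x'+\gamma_n$.
\begin{enumerate}
\item If $\theta>1$, then $\cov(\omega_n)\le C(\theta,\theta')$ for almost every $(x,x')\in\R^2$.
\item If $\theta=1$, then for almost every $(x,x')$, every $\eps>0$ and every $\delta\in\R$,
one has $\|\omega_n-\delta\|<n^{-1+\eps}$ for infinitely many $n$.
\end{enumerate}
\end{thm}

\begin{remark*}
The order $1/n$ in (1) is optimal. Indeed, for independent uniform shifts $\gamma_n$, the
theorems of Shepp and Fubini give $\cov(\omega_n)=1/2$ for almost every $(x,x')$.
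Part (2) applies to almost every quadratic polynomial, evaluated at the integers or at the primes.
\end{remark*}

\subsection*{The uncovered set for a fixed exponent}

For a prescribed exponent, $\delta$ itself can serve as the second parameter. This gives a
bound on the uncovered set.

\begin{thm}\label{thm3}
Let $\theta\ge1$ and $\eps>0$. There is $C=C(\theta,\eps)$ such that for almost every $x$,
\[
 \dimH\Big\{\delta:\ \liminf_{n\to\infty}n\|q_n^\theta x-\delta\|>C\Big\}\le\frac12+\eps .
\]
In particular, for almost every $x$, the set of $\delta$ with $n\|n^2x-\delta\|\to\infty$ has
Hausdorff dimension at most $1/2$.
\end{thm}

\begin{remark*}
We have not been able to show that these sets are empty. Thus the finiteness of $\cov(n^2x)$
for almost every $x$ remains open, as does the range $0<\theta<1$.
\end{remark*}

\subsection*{Structure of the paper}

Fix $\delta$. In suitable coordinates, the parameters for which $\omega_n\equiv\delta\pmod1$
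form a family of parallel lines, whose direction depends on $n$. At polynomial growth,
revealing the effect of the indices up to $N$ confines the parameter to a square in which only
boundedly many lines of the block $(N,2N]$ are expected. We have no arithmetic information
about so small a square.

Section~\ref{sec2} does without such information. It attaches to each square an energy that
measures how irregularly the lines pass through it, and shows that the energy has a drift
towards its natural level as the square shrinks. A square missed by all the lines must
therefore end a run of squares of high energy, and long runs are rare. In Section~\ref{sec3}
we concatenate the runs belonging to different blocks. The result is that $\delta$ escapes up
to time $N$ with probability about $N^{-(1+\theta)/2}$ at most, which is $o(1/N)$ when
$\theta>1$. Section~\ref{sec4} contains the dimension bounds.

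The reduction to survival in a tree follows the viewpoint of~\cite{HSSZ}. The drift inequality
is modeled on the integral inequalities of Eskin, Margulis and Mozes~\cite{EMM} for lattices,
and the counting of runs on their use by Kadyrov, Kleinbock, Lindenstrauss and
Margulis~\cite{KKLM}. Here the lattice is replaced by an arbitrary configuration of points.
Dividing an energy between physical and Fourier space goes back to Ewald~\cite{Ew}. The use
of spacing to control high frequencies is the principle of the high--low method of
Roth~\cite{Ro} and Guth, Solomon and Wang~\cite{GSW}, which Cohen, Pohoata and
Zakharov~\cite{CPZ} developed into lower bounds for incidences.

\subsection*{Notation}

Logarithms are natural, $e(u)=e^{2\pi iu}$, and $\widehat\mu(\xi)=\int e(-\xi\cdot p)\,d\mu(p)$.
Lebesgue measure is denoted by $|\cdot|$, and the mass of a positive measure $\nu$ by
$\|\nu\|$. For $F\subset\R^2$, the set $F^{(r)}$ is the open $r$-neighborhood of $F$ in the
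maximum norm. A \emph{dyadic} number is one of $1,2,4,\dots$. In Section~\ref{sec2}, the
constants implied by $\ll$ and $\asymp$ are absolute unless a dependence is stated.

\section{Energy framework}\label{sec2}

\subsection*{Setup}

We work in the plane with coordinates $(u,v)$.

\begin{defn}
Let $A\ge2$ and let $N$ be dyadic. An $(A,N)$-system is a collection of lines
\[
 v=t_nu+b_{n,m}\qquad(n\in\cN,\ m\in\Z),
\]
where $\#\cN\ge N/A$ and
\[
 |t_n|\le\frac12,\qquad |t_n-t_{n'}|\ge\frac1{AN}\quad(n\ne n'),\qquad
 \frac NA\le b_{n,m+1}-b_{n,m}\le AN .
\]
\end{defn}

The definition is invariant under translations of the plane. The \emph{vertical distance}
from $(u,v)$ to a line of the system is $|t_nu+b_{n,m}-v|$. This section proves the following
inequality.

\begin{prop}\label{key}
Let $0<\kappa<1/2$ and $A\ge2$. There is $C_1=C_1(A,\kappa)$ with the following property. Let
$r\le N^2$ be dyadic, and let $F$ be a bounded set whose points have vertical distance at least
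$6r$ from all lines of an $(A,N)$-system. Then
\begin{equation}\label{keyeq}
 |F^{(r)}|\le C_1\sum_{\substack{r\le R\le N^2\\ R\ \mathrm{dyadic}}}R^{-\kappa}\,|F^{(R)}| .
\end{equation}
\end{prop}

\begin{remark*}
The exponent $1/2$ cannot be increased. Take the lines $v=nu/(2N)+mN$, $1\le n\le N$, and let
$F$ be given by $|u|\le N/4$, $0\le v\le N^2$, $\|v/N\|\ge1/4$. Then $|F|\asymp N^3$ and
$|F^{(R)}|\ll(N+R)N^2$. So for $\kappa>1/2$, \eqref{keyeq} fails when $r$ and then $N$ are large.
\end{remark*}

Let $K\ge4$ be a dyadic number, to be chosen in terms of $\kappa$. Put $M_j=rK^j$, and let $J$
be maximal with $M_J\le N^2$. For $0\le j\le J$, the \emph{squares of level $j$} are the
half-open cells of the grid $M_j\Z^2$. Each square of level $J$ is the root of a tree in which
every square of positive level has $K^2$ children. We treat the trees separately. So fix one
root, and translate the coordinates to make it $[0,M_J)^2$.

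\subsection*{The energy of a square}

Represent a line by its slope and intercept, and let $\Lambda$ be the counting measure on the
points $(t_n,b_{n,m})$. Put $h=1/(AN)$. The rectangles
\[
 T_{n,m}=[t_n,t_n+h)\times[b_{n,m},b_{n,m+1})\subset[-1,1]\times\R
\]
are disjoint and have area at least $A^{-2}$. Let $\overline\Lambda$ be the sum of the uniform
probability measures on these rectangles.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-3,3]$ and vanishes outside $[-4,4]$. For
$z=(u,v)\in\R^2$ and $M\ge1$ put
\[
 \pi(t,b)=(t,y),\qquad y=\frac{tu+b-v}{M},
\]
and define
\[
 \nu=\frac{\chi(y)}M\,\pi_*\Lambda,\qquad
 \overline\nu=\frac{\chi(y)}M\,\pi_*\overline\Lambda,\qquad \mu=\nu-\overline\nu .
\]
Thus $\nu$ records the lines passing within distance about $M$ of $z$. All three measures are
supported in $[-1,1]\times[-4,4]$, and $\overline\nu$ has density at most $A^2$. On each strip
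$[t_n,t_n+h)\times\R$ the density of $\overline\Lambda$ is at least $1/(hAN)$. With $H:=A^4$,
it follows that
\begin{equation}\label{ref}
 \int_{\R^2}|\widehat{\overline\nu}|^2\ll H,\qquad \|\overline\nu\|\ge6A^{-2}.
\end{equation}

The \emph{energy} is $X(z,M)=\cS+\cF$, where
\[
 \cS=\iint_{0<|p-q|\le M^{-1/2}}\frac{d\nu(p)\,d\nu(q)}{|p-q|},\qquad
 \cF=\int_{|\xi|\le M^{1/2}}\frac{|\widehat\mu(\xi)|^2}{1+|\xi|}\,d\xi .
\]
For a square $Q$ of side $M$ we set $X(Q)=\inf_{z\in Q}X(z,M)$.

One expects about $M$ atoms in $\nu$, at spacing $M^{-1/2}$. The term $\cS$ detects clustering
below that spacing, and $\cF$ detects uneven distribution above it. The next two lemmas show that
each term also controls the quantity measured by the other beyond its cutoff.

Fix an even smooth $\phi\ge0$ on $\R^2$, supported in $|p|\le1/10$, with integral $2$. Then
$\widehat\phi\ge1$ on the unit disc.

\begin{lemma}\label{planch}
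For every finite positive measure $\rho$ on $\R^2$ and every $R>0$,
\begin{equation}\label{pl}
 \int_{|\xi|\le R}|\widehat\rho|^2\asymp R^2\,(\rho\times\rho)\{|p-q|\le1/R\}.
\end{equation}
If $\rho$ is supported in $[-1,1]\times[-4,4]$, then
$\|\rho\|^2\ll\int_{|\xi|\le1}|\widehat\rho|^2$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. The function $\phi*\phi$ is bounded and supported in the unit disc.
So \eqref{pl} follows from
\begin{align*}
 \int_{|\xi|\le1}|\widehat\rho|^2&\le\int\widehat\phi^{\,2}|\widehat\rho|^2
   =\iint(\phi*\phi)(p-q)\,d\rho\,d\rho,\\
 (\rho\times\rho)\{|p-q|\le1\}&\le\iint\widehat\phi(p-q)^2\,d\rho\,d\rho
   =\int(\phi*\phi)\,|\widehat\rho|^2 .
\end{align*}
For the last claim, partition the rectangle into $O(1)$ sets of diameter at most $1$ and apply
the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{convert}
Write $X=X(z,M)$ and $\Pi(\eta)=(\nu\times\nu)\{0<|p-q|\le\eta\}$. Then
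\begin{align}
 \Pi(\eta)&\ll\eta X+H\eta^2 &&(0<\eta\le6),\label{cv1}\\
 \int_{|\xi|\le R}|\widehat\mu|^2&\ll RX+\frac{R^2}M\,(H+X) &&(R\ge M^{1/2}).\label{cv2}
\end{align}
\end{lemma}

\begin{proof}
If $\eta\le M^{-1/2}$, then $\Pi(\eta)\le\eta\cS$. Otherwise \eqref{pl} and \eqref{ref} give
\[
 \Pi(\eta)\ll\eta^2\int_{|\xi|\le1/\eta}|\widehat\nu|^2\ll\eta^2\big(H+(1+\eta^{-1})\cF\big).
\]
This proves \eqref{cv1}.

Lemma~\ref{planch} also gives $\|\nu\|^2\ll H+X$, and hence $\|\nu\|\ll H+X$. Each atom of $\nu$
has mass at most $1/M$, so $\nu\times\nu$ gives the diagonal mass at most $\|\nu\|/M$. Therefore
\[
 \int_{|\xi|\le R}|\widehat\mu|^2\ll H+R^2\Big(\Pi(1/R)+\frac{H+X}M\Big).
\]
For $R\ge M^{1/2}$ we have $\Pi(1/R)\le X/R$ and $H\le R^2H/M$, and \eqref{cv2} follows.
\end{proof}

We next evaluate the energy at the two ends of the tree.

\begin{lemma}\label{ends}
The root has energy $\ll_{A,K}M_J^{-1/2}$. Every square of level $0$ that meets $F$ has energy
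$\gg A^{-4}$.
\end{lemma}

\begin{proof}
For the root take $z=(0,0)$ and $M=M_J$, so that $N^2/K<M\le N^2$. In this paragraph, implied
constants depend on $A$ and $K$. The points $\pi(t_n,b_{n,m})$ are $h$-separated, and each set
$\pi(T_{n,m})$ has diameter $\ll1/N$. Hence $\nu$ has $O(N^2)$ atoms, each with $O(1)$ others
within distance $M^{-1/2}$, and
\[
 \cS\ll M^{-2}N^2h^{-1}\ll1/N .
\]
For $1\le R\le N$ put $\phi_R(p)=R^2\phi(Rp)$. For fixed $p$, the function
$(t,y)\mapsto\chi(y)\phi_R(p-(t,y))$ has Lipschitz constant $O(R^3)$, and its support meets
$O(N^2/R^2)$ of the sets $\pi(T_{n,m})$. Compare its value at $\pi(t_n,b_{n,m})$ with its average
over $\pi(T_{n,m})$. This gives
\[
 |\mu*\phi_R(p)|\ll\frac1M\cdot\frac{N^2}{R^2}\cdot\frac{R^3}N\ll\frac RN .
\]
Since $\mu*\phi_R$ is supported in a fixed bounded set, Plancherel's theorem yields
$\int_{|\xi|\le R}|\widehat\mu|^2\ll R^2/N^2$. Summing over dyadic $R\le N$ gives $\cF\ll1/N$.
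Finally, $1/N\le M^{-1/2}$.

Now let $Q$ have side $M=r$ and meet $F$. Every $z\in Q$ has vertical distance more than $4r$
from all the lines, so $\nu=0$ and $\mu=-\overline\nu$. By \eqref{ref} and Lemma~\ref{planch},
\[
 A^{-4}\ll\|\overline\nu\|^2\ll\int_{|\xi|\le1}|\widehat\mu|^2\le2X(z,r).\qedhere
\]
\end{proof}

\subsection*{The drift inequality}

When the side of a square is divided by $K$, the natural level $M^{-1/2}$ of the energy is
multiplied by $K^{1/2}$. The next lemma says that energy already present is multiplied on average
by only $O((\log K)^2)$.

\begin{lemma}\label{drift}
There is an absolute constant $C_0$ such that, for $M\ge K\ge4$ and every $z$,
\[
 \int_{-1}^1\!\int_{-1}^1X\big(z+M(s,a),\,M/K\big)\,da\,ds
 \le C_0(\log K)^2\Big(X(z,M)+H\sqrt{K/M}\Big).
\]
\end{lemma}

\begin{proof}
Write $X=X(z,M)$ and $\eta'=\sqrt{K/M}\le1$. We mark with a prime the objects attached to
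$(z+M(s,a),M/K)$. The new coordinates are
\[
 \Phi(t,y)=(t,y'),\qquad y'=K(y+st-a).
\]
If $|t|\le1$ and $\chi(y')\ne0$, then $|y|\le3$ and $\chi(y)=1$. Consequently
\begin{equation}\label{push}
 \nu'=K\chi(y')\,\Phi_*\nu,\qquad \mu'=K\chi(y')\,\Phi_*\mu .
\end{equation}
We shall twice use the bound
\begin{equation}\label{shear}
 \int_{-1}^1\frac{ds}{|(f,\,K(g+sf))|}\ll\frac{\log K}{K\,|(f,g)|}\qquad\big((f,g)\ne(0,0)\big).
\end{equation}
If $|g|\ge2|f|$, it holds because the integrand is at most $2/(K|g|)$. Otherwise the integral is
at most $|f|^{-1}\int_{-3}^3(1+K^2s^2)^{-1/2}\,ds\ll(\log K)/(K|f|)$.

\smallskip
\emph{Close pairs.} If $p-q=(f,g)$, then $\Phi p-\Phi q=(f,K(g+sf))$. In particular
$|\Phi p-\Phi q|\le\eta'$ forces $|p-q|\le3\eta'$. By \eqref{push},
\[
 \cS'\le K^2\iint_{0<|p-q|\le3\eta'}\frac{\chi(y'(p))}{|\Phi p-\Phi q|}\,d\nu(p)\,d\nu(q).
\]
The denominator does not depend on $a$, and $\int\chi(y'(p))\,da\le8/K$. Integrate first in $a$,
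and then in $s$ by \eqref{shear}:
\[
 \iint\cS'\,da\,ds\ll\log K\iint_{0<|p-q|\le3\eta'}\frac{d\nu(p)\,d\nu(q)}{|p-q|}.
\]
The pairs with $|p-q|\le M^{-1/2}$ contribute $\cS$ to the last integral. The other pairs fall into
$O(\log K)$ ranges $\eta/2<|p-q|\le\eta$, with $\eta=2^kM^{-1/2}\le6\eta'$. By \eqref{cv1}, each
range contributes $O(X+H\eta)$. Thus
\begin{equation}\label{short}
 \iint\cS'\,da\,ds\ll\log K\,(X\log K+H\eta').
\end{equation}

\smallskip
\emph{Low frequencies.} Apply Fourier inversion to $\chi$ in \eqref{push}. For $|s|,|a|\le1$ we get
\[
 \widehat{\mu'}(\xi_1',\xi_2')=\int_\R\widehat\chi\Big(\xi_2'-\frac{\xi_2}K\Big)\,
   \widehat\mu(\xi_1'+s\xi_2,\,\xi_2)\,e(a\xi_2)\,d\xi_2 .
\]
By Plancherel's theorem in the variable $a$,
\begin{equation}\label{stft}
 \int_{-1}^1|\widehat{\mu'}(\xi')|^2\,da\le
 \int_\R\Big|\widehat\chi\Big(\xi_2'-\frac{\xi_2}K\Big)\Big|^2\,
 |\widehat\mu(\xi_1'+s\xi_2,\,\xi_2)|^2\,d\xi_2 .
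\end{equation}
Let $\psi(\xi')=(1+|\xi'|)^{-1}(1+\eta'|\xi'|)^{-2}$. Then
$\cF'\le4\int|\widehat{\mu'}|^2\psi$, and $\psi(\xi')\le(1+|\xi'-\xi''|)^3\psi(\xi'')$ for all
$\xi',\xi''$. Multiply \eqref{stft} by $\psi(\xi')$ and integrate in $\xi'$. We substitute
$\xi_1=\xi_1'+s\xi_2$ and use the rapid decay of $\widehat\chi$ in the integral over $\xi_2'$.
The result is
\[
 \int_{-1}^1\cF'\,da\ll\int_{\R^2}|\widehat\mu(\xi)|^2\,\psi(\xi^{(s)})\,d\xi,\qquad
 \xi^{(s)}=(\xi_1-s\xi_2,\ \xi_2/K).
\]
We have $|\xi|\le3K|\xi^{(s)}|$. Also, \eqref{shear} with $(f,g)=(-\xi_2,\xi_1)$ gives
\[
 \int_{-1}^1\frac{ds}{1+|\xi^{(s)}|}\ll\frac{\log K}{1+|\xi|}.
\]
Hence, with $R_1=K/\eta'=\sqrt{KM}$,
\[
 \iint\cF'\,da\,ds\ll\log K\int_{\R^2}\frac{|\widehat\mu(\xi)|^2\,d\xi}{(1+|\xi|)(1+|\xi|/R_1)^2}.
\]
The disc $|\xi|\le M^{1/2}$ contributes at most $\cF$ to the last integral. For $R=2^kM^{1/2}$ with
$k\ge1$, \eqref{cv2} shows that the annulus $R/2<|\xi|\le R$ contributes
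\[
 \ll\Big(X+\frac RM\,(H+X)\Big)\Big(1+\frac R{R_1}\Big)^{-2}.
\]
The sum over $k$ is $\ll X\log K+(H+X)R_1/M$, and $R_1/M=\eta'\le1$. So $\cF'$ obeys the same
bound \eqref{short} as $\cS'$, which proves the lemma.
\end{proof}

\subsection*{Proof of Proposition~\ref{key}}

Put $D=C_0(\log K)^2$, and fix $K$ so large that $2D\le K^{1/2-\kappa}$. Call a square $Q$ of side
$M$ \emph{regular} if $X(Q)\le BM^{-1/2}$. By Lemma~\ref{ends}, we can choose
$B=B(A,K)\ge HK^{1/2}$ so that every root is regular.

Let $Q$ have positive level and side $M$. For any $z\in Q$, the square $z+[-M,M]^2$ contains $Q$.
Lemma~\ref{drift}, followed by the infimum over $z$, therefore gives
\begin{equation}\label{children}
 \sum_{P\text{ child of }Q}X(P)\le2DK^2\max\big(X(Q),\,BM^{-1/2}\big).
\end{equation}
Let $Q$ be regular of level $j$. Put $\cE_j=\{Q\}$, and for $i<j$ let $\cE_i$ consist of the
irregular children of members of $\cE_{i+1}$. In \eqref{children}, the maximum is the second entry
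for $Q$ and the first entry for each irregular square. So
\[
 \sum_{P\in\cE_0}X(P)\le(2DK^2)^jBM_j^{-1/2}\le BK^{2j}M_j^{-\kappa},
\]
where we used $K^j\le M_j$. By Lemma~\ref{ends}, the members of $\cE_0$ that meet $F$ have total
area $\ll_{A,\kappa}M_j^{-\kappa}|Q|$.

Every square of level $0$ belongs to the family $\cE_0$ of the smallest regular square containing it.
The squares of level $j$ that meet $F$, taken over all the trees, are disjoint and lie in $F^{(M_j)}$.
Hence the squares of level $0$ that meet $F$ have total area
\[
 \ll_{A,\kappa}\sum_{j=0}^JM_j^{-\kappa}\,|F^{(M_j)}| .
\]
Since $|F^{(r)}|$ is at most nine times this area, \eqref{keyeq} follows.\qed

\section{The covering case}\label{sec3}

\subsection*{Reduction to a fixed target}

For $C>0$ and dyadic $N_0<N_1$, consider the condition
\begin{equation}\label{avoid}
 \|\omega_n\|\ge C/n\qquad\text{for all } N_0<n\le N_1 .
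\end{equation}

\begin{prop}\label{survival}
In each of the following two cases there is a constant $C$, depending only on $\beta$ and the
exponents named in the hypothesis, such that the stated bound holds.
\begin{enumerate}
\item Let $\theta<\theta'$ and $\theta'\ge1$, with $\theta\ge1$ or $\theta=0$, and let
$0<\beta<(1+\theta)/2$. For $\omega_n=q_n^\theta x+q_n^{\theta'}x'+\gamma_n$ and $Y\ge1$,
\[
 \big|\{(x,x')\in[-Y,Y]^2:\ \eqref{avoid}\text{ holds}\}\big|\ll(N_0/N_1)^\beta .
\]
\item Let $1<\theta_0<\theta_1$ and $0<\beta<(1+\theta_0)/2$. For $\omega_n=q_n^\theta x+\gamma_n$
and $Y\ge1$,
\[
 \big|\{(\theta,x)\in[\theta_0,\theta_1]\times[e^{-Y},e^Y]:\ \eqref{avoid}\text{ holds}\}\big|
 \ll(N_0/N_1)^\beta .
\]
\end{enumerate}
Here $N_0$ is sufficiently large. Its lower bound and the implied constants depend only on
$\beta$, the exponents and $Y$. In particular they do not depend on the real sequence $(\gamma_n)$.
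\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm2} and of the first part of Theorem~\ref{thm1}]
For Theorem~\ref{thm1}, we may assume by symmetry that $x>0$, and restrict $\theta$ to an interval
$[\theta_0,\theta_1]$ with $\theta_0>1$. Both there and in Theorem~\ref{thm2}(1), we can apply
Proposition~\ref{survival} with some $\beta>1$. Let $\omega_n$ be the centers in the theorem.

If $\cov(\omega_n)>C+1$, then there are $\delta\in[0,1)$ and an arbitrarily large dyadic $N_0$ such that
\begin{equation}\label{escape}
 \|\omega_n-\delta\|\ge(C+1)/n\qquad\text{for all } n>N_0 .
\end{equation}
For dyadic $N_1>N_0$, put $j=\lfloor N_1\delta\rfloor$. Then $\omega_n-j/N_1$ satisfies \eqref{avoid}.
There are $N_1$ possible values of $j$. So, for fixed $Y$ and $N_0$, the parameters for which
\eqref{escape} holds with some $\delta$ lie in a set of measure $\ll N_1(N_0/N_1)^\beta$. This tends
to $0$ as $N_1\to\infty$. A countable union over $Y$ and $N_0$ shows that $\cov(\omega_n)\le C+1$
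almost everywhere. This is Theorem~\ref{thm2}(1), and by Fubini's theorem it gives the first part of
Theorem~\ref{thm1}.

For Theorem~\ref{thm2}(2), fix $0<\eps<1$ and take $1-\eps<\beta<1$. Suppose that
$\|\omega_n-\delta\|\ge n^{-1+\eps}$ for all $n>N_0$, where $N_0^\eps\ge2C$. Choose $\delta'$ within
$\frac12N_1^{-1+\eps}$ of $\delta$, from a fixed set of $O(N_1^{1-\eps})$ points. Then
$\omega_n-\delta'$ satisfies \eqref{avoid}. The union bound is now
$\ll N_1^{1-\eps}(N_0/N_1)^\beta\to0$. We finish as before, letting $\eps\to0$ along a sequence.
\end{proof}

\subsection*{Proof of Proposition~\ref{survival}: the recursion}

The only facts about $(q_n)$ that we need are the following. There is $A_0\ge2$ such that
\begin{equation}\label{growth}
 q_N\ge N,\qquad q_{2N}\le A_0\,q_N,\qquad \frac{q_N}{q_{N'}}\ge\frac N{A_0N'}\quad(N'\le N),
\end{equation}
and such that the set
\[
 \cN=\Big\{N<n\le2N:\ q_n-q_{n-1}\ge\frac{q_N}{A_0N}\Big\}
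\]
has at least $N/A_0$ elements. This is clear for $q_n=n$. For the primes, \eqref{growth} follows from
Chebyshev's bounds. Further, the upper bound sieve~\cite{HR} shows that
$O\big(\frac k{\varphi(k)}T/(\log T)^2\big)$ primes $p\le T$ have $p+k$ prime. Summing over
$k\le\eps\log N$, we see that only $O(\eps N)$ indices $n\le2N$ have $q_n-q_{n-1}\le\eps\log N$.
This gives the claim about $\cN$. Note that the numbers $q_n/q_N$, $n\in\cN$, lie in $[1,A_0]$ and are
$1/(A_0N)$-separated.

Write $N_0=2^{L_0}$ and $N_1=2^{L_1+1}$. For $L_0\le L\le L_1$ put $N=2^L$. Let $F_L$ be the set of
parameters, in a rectangle specified below, for which $\|\omega_n\|\ge C/n$ whenever $N_0<n\le2N$.
These sets decrease with $L$, and we must bound $|F_{L_1}|$. In each case we will define open boxes
$B_L(z,R)$ centered at $z$ and put
\[
 V_L(R)=\Big|\bigcup_{z\in F_L}B_L(z,R)\Big| .
\]

\begin{lemma}\label{rec}
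Let $\kappa,\lambda,c,C_2>0$ and $0<\beta<\kappa\lambda$. There is a dyadic $r$, depending only on these
numbers, with the following property. Suppose that $d_k$ are integers with $1\le d_k\le k/\lambda+c$, and
that for $L_0\le L\le L_1$ and $N=2^L$,
\begin{align}
 V_L(r)&\le C_2\sum_{k\ge0,\ 2^kr\le N^2}(2^kr)^{-\kappa}\,V_L(3\cdot2^kr),\label{ra}\\
 V_L(3\cdot2^kr)&\le V_{L-d_k}(r)\qquad\text{if } L-d_k\ge L_0,\label{rb}\\
 V_L(R)&\le W\qquad\text{if } R\le3N^2.\label{rc}
\end{align}
Then $V_{L_1}(r)\le W(N_0/N_1)^\beta$.
\end{lemma}

\begin{proof}
Choose $r$ so that $C_2r^{-\kappa}\sum_{k\ge0}2^{-\kappa k+\beta(k/\lambda+c)}\le1$. We show by induction
that $V_L(r)\le W2^{-\beta(L+1-L_0)}$. For each term in \eqref{ra},
\[
 V_L(3\cdot2^kr)\le W2^{-\beta(L-d_k+1-L_0)} .
\]
If $L-d_k\ge L_0$, this follows from \eqref{rb} and the induction hypothesis. Otherwise it follows from
\eqref{rc}. Substituting in \eqref{ra} completes the induction.
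\end{proof}

It remains to verify \eqref{ra}--\eqref{rc}. The constants $c$ and $C_2$ will not depend on $r$, $C$ or $Y$.
We then take $r$ from Lemma~\ref{rec}, let $C$ be a suitable multiple of $r$, and assume that $N_0\ge r$.

\subsection*{Proof of Proposition~\ref{survival}: two coefficients}

Put $\lambda=1+\theta$ and choose $\kappa<1/2$ with $\beta<\kappa\lambda$. For the block $(N,2N]$, use the
coordinates
\[
 v=Nq_N^\theta\,x,\qquad u=c_1Nq_N^{\theta'}x',\qquad c_1=2A_0^{\theta'-\theta}.
\]
The equation $\omega_n=m$ becomes
\[
 v=-\frac1{c_1}\Big(\frac{q_n}{q_N}\Big)^{\theta'-\theta}u+N\Big(\frac{q_N}{q_n}\Big)^\theta(m-\gamma_n).
\]
For $n\in\cN$ and $m\in\Z$, these lines form an $(A,N)$-system with $A=A(\theta,\theta')$. The vertical
distance from a point of $F_L$ to any of them is at least $NA_0^{-\theta}\cdot C/(2N)$. This equals $6r$ if we
take $C=12A_0^\theta r$.

Let $B_L(z,R)$ be the box
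\[
 |\Delta x|<\frac R{Nq_N^\theta},\qquad |\Delta x'|<\frac R{c_1Nq_N^{\theta'}},
\]
where $\Delta$ denotes the displacement from $z$. In the coordinates $(u,v)$ it is the $R$-neighborhood of $z$.
So Proposition~\ref{key} gives \eqref{ra}.

By \eqref{growth}, $B_L(z,3\cdot2^kr)\subset B_{L-d}(z,r)$ as soon as $2^{\lambda d}\ge3A_0^{\theta'}2^k$. Let $d_k$
be the least such integer $d\ge1$. As $F_L\subset F_{L-d_k}$, we obtain \eqref{rb}.

For $R\le3N^2$, the box satisfies $|\Delta x|<3N^{1-\theta}$ and $|\Delta x'|<3$. If $\theta\ge1$, we take the
rectangle to be $[-Y,Y]^2$. Then \eqref{rc} holds with $W\ll Y^2$, and Lemma~\ref{rec} finishes the proof.

If $\theta=0$, we take the rectangle $[0,N_1]\times[-Y,Y]$. Then \eqref{rc} holds with $W\ll N_1Y$. Condition
\eqref{avoid} is now $1$-periodic in $x$, so each period carries measure $\ll Y(N_0/N_1)^\beta$. This proves
part~(1).\qed

\subsection*{Proof of Proposition~\ref{survival}: a free exponent}

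Choose $\lambda<1+\theta_0$ and $\kappa<1/2$ with $\beta<\kappa\lambda$. We use the parameters $z=(\theta,\zeta)$,
where $\zeta=\log x$, in the rectangle $[\theta_0,\theta_1]\times[-Y,Y]$. This changes measures by at most a factor
$e^Y$. Its advantage is that the level sets of $q_n^\theta x$ become straight lines.

For the block $(N,2N]$, put
\[
 w=\zeta+\theta\log q_N,\qquad \tau_n=\log\frac{q_n}{q_N},\qquad c_1=2\log A_0,\qquad c_2=1+\theta_1\log A_0 .
\]
Thus $\log(q_n^\theta x)=w+\tau_n\theta$. Let $\rho_L(z)=e^{-w}/N=1/(Nq_N^\theta x)$, and define $B_L(z,R)$ by
\[
 c_1|\Delta\theta|<R\rho_L(z),\qquad |\Delta\zeta+\Delta\theta\log q_N|<R\rho_L(z).
\]
Since $\theta_0>1$ and $q_N\ge N$, we may take $N_0$ so large that $3N^2\rho_L(z)(1+\log q_N)\le1$ throughout the
rectangle. For $R\le3N^2$, the box then satisfies
\begin{equation}\label{small}
 |\Delta\theta|,\ |\Delta\zeta|,\ |\Delta w|\le1 .
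\end{equation}
This gives \eqref{rc} with $W=(\theta_1-\theta_0+2)(2Y+2)$.

To prove \eqref{ra}, cut $F_L$ into the pieces $F_{L,i}=F_L\cap\{i\le w<i+1\}$, $i\in\Z$, and fix $i$. On this
piece, $q_n^\theta x\in[e^i,e^{i+c_2}]$ for $N<n\le2N$. Let $g:\R\to\R$ be the $C^1$ function that equals $\log$ on
this interval and is affine on either side of it. Then $e^{-i-c_2}\le g'\le e^{-i}$. In the coordinates
\[
 u=c_1Ne^i\theta,\qquad v=Ne^iw,
\]
consider the lines
\[
 v=-\frac{\tau_n}{c_1}\,u+Ne^ig(m-\gamma_n)\qquad(n\in\cN,\ m\in\Z).
\]
Their slopes lie in $[-1/2,0]$ and are separated by $\gg1/N$. Consecutive intercepts differ by an amount between
$Ne^{-c_2}$ and $N$. So the lines form an $(A,N)$-system with $A=A(\theta_1)$. The vertical distance from a point of
$F_{L,i}$ to one of them is
\[
 Ne^i\,\big|g(q_n^\theta x)-g(m-\gamma_n)\big|\ge Ne^{-c_2}\|\omega_n\|\ge\frac{C}{2e^{c_2}} .
\]
We take $C=12e^{c_2}r$ and apply Proposition~\ref{key} to $F_{L,i}$.

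For $z\in F_{L,i}$, the $R$-neighborhood of $z$ in the coordinates $(u,v)$ contains $B_L(z,R)$ and is contained in
$B_L(z,3R)$. Hence
\[
 \Big|\bigcup_{z\in F_{L,i}}B_L(z,r)\Big|\le C_1\sum_{\substack{r\le R\le N^2\\ R\ \mathrm{dyadic}}}R^{-\kappa}\,
 \Big|\bigcup_{z\in F_{L,i}}B_L(z,3R)\Big| .
\]
By \eqref{small}, the unions on the right lie in $\{i-1\le w<i+2\}$. So for fixed $R$, no point belongs to more than
three of them as $i$ varies. Summing over $i$ gives \eqref{ra} with $C_2=3C_1$.

Finally, let $N'=2^{-d}N$. By \eqref{growth},
\[
 \frac{\rho_{L-d}(z)}{\rho_L(z)}\ge A_0^{-\theta_0}\,2^{(1+\theta_0)d},\qquad 0\le\log\frac{q_N}{q_{N'}}\le d\log A_0 .
\]
On $B_L(z,R)$ we therefore have $|\Delta\zeta+\Delta\theta\log q_{N'}|<(1+d)R\rho_L(z)$. It follows that
$B_L(z,3\cdot2^kr)\subset B_{L-d}(z,r)$ whenever
\[
 2^{(1+\theta_0)d}\ge3A_0^{\theta_0}(1+d)\,2^k .
\]
Since $\lambda<1+\theta_0$, the least such integer $d=d_k\ge1$ is at most $k/\lambda+c$, with
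$c=c(\theta_0,\lambda)$. This gives \eqref{rb}, and Lemma~\ref{rec} proves part~(2).\qed

\section{Dimension of the exceptional sets}\label{sec4}

Both dimension bounds follow from Proposition~\ref{survival} by a standard covering argument.

\begin{lemma}\label{dim}
Let $0<\sigma<\alpha$. For large dyadic $N$, let $E_N\subset\R^2$ be measurable with $|E_N|\ll N^{-\sigma}$, and let
$\eps_N=N^{-\alpha+o(1)}$. Then for almost every $s\in\R$, the set
\[
 G_s=\{y\in\R:\ \{s\}\times[y,y+\eps_N]\subset E_N\text{ for all these } N\}
\]
has Hausdorff dimension at most $1-\sigma/\alpha$.
\end{lemma}

\begin{proof}
By Markov's inequality and the Borel--Cantelli lemma, for almost every $s$ the fiber of $E_N$ over $s$ has measure at
most $N^{-\sigma}(\log N)^2$ for all large dyadic $N$. A maximal $\eps_N$-separated subset of $G_s$ then has at most
$N^{\alpha-\sigma+o(1)}$ elements. The intervals of radius $\eps_N$ around them cover $G_s$.
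\end{proof}

\subsection*{Exceptional dilations}

We prove \eqref{dimx}. Fix rationals $1<\theta_0<\theta_1$ and $1<\beta<(1+\theta_0)/2$, an integer $Y\ge1$, and a large
dyadic $N_0$. Let $C$ be as in Proposition~\ref{survival}(2). For dyadic $N>N_0$, let $E_N$ be the set of
$(\theta,x)\in[\theta_0,\theta_1]\times[e^{-Y},e^Y]$ such that $q_n^\theta x-j/N$ satisfies \eqref{avoid}, with $N_1=N$,
for some integer $0\le j<N$. Then $|E_N|\ll N^{1-\beta}$.

Put $\eps_N=1/(Nq_N^{\theta_1})=N^{-1-\theta_1+o(1)}$. Suppose that $x\in[e^{-Y},e^Y-1]$ and that, for some $\delta$, we have
$\|q_n^\theta x-\delta\|\ge(C+2)/n$ for all $n>N_0$. Moving $x$ by at most $\eps_N$ and $\delta$ by at most $1/N$ changes
the left side by at most $2/n$ when $n\le N$. So $x\in G_\theta$.

Apply Lemma~\ref{dim}, take the union over $Y$ and $N_0$, and use the symmetry $x\mapsto-x$. For almost every
$\theta\in[\theta_0,\theta_1]$ we get
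\[
 \dimH\{x:\ \cov(q_n^\theta x)>C+2\}\le1-\frac{\beta-1}{1+\theta_1}.
\]
Outside a single null set of $\theta$, this holds for all the rational choices with $\theta_0<\theta<\theta_1$. Letting
$\theta_0,\theta_1\to\theta$ and $\beta\to(1+\theta)/2$ gives \eqref{dimx}, and completes the proof of
Theorem~\ref{thm1}.\qed

\subsection*{Exceptional targets}

We prove Theorem~\ref{thm3}. We may assume that $\eps<1/2$. Apply Proposition~\ref{survival}(1) with the pair of exponents
$(0,\theta)$, the pair of coefficients $(-\delta,x)$, and $\beta=1/2-\eps$. For fixed $Y$ and large dyadic $N_0$, the set
\[
 E_N=\big\{(x,\delta)\in[-Y,Y]\times[0,2]:\ \|q_n^\theta x-\delta\|\ge C/n\ \text{ for } N_0<n\le N\big\}
\]
has measure $\ll N^{-\beta}$. Put $\eps_N=1/N$. If $|x|\le Y$, $\delta\in[0,1]$ and $\|q_n^\theta x-\delta\|\ge(C+1)/n$ for all
$n>N_0$, then $\delta\in G_x$. By Lemma~\ref{dim}, for almost every $x$ these $\delta$ form a set of dimension at most
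$1/2+\eps$. The union over $Y$ and $N_0$ proves the first assertion, with $C+1$ in place of $C$. The second follows on
letting $\eps\to0$ along a sequence.\qed

\begin{thebibliography}{99}

\bibitem{CPZ} A.~Cohen, C.~Pohoata and D.~Zakharov, \emph{Lower bounds for incidences}, arXiv:2409.07658.

\bibitem{Dv} A.~Dvoretzky, \emph{On covering a circle by randomly placed arcs},
Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 199--203.

\bibitem{EK} P.~Erd\H{o}s and J.~F.~Koksma, \emph{On the uniform distribution modulo $1$ of sequences $(f(n,\theta))$},
Indag. Math. \textbf{11} (1949), 299--302.

\bibitem{EMM} A.~Eskin, G.~Margulis and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the
Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998), 93--141.

\bibitem{Ew} P.~P.~Ewald, \emph{Die Berechnung optischer und elektrostatischer Gitterpotentiale},
Ann. Phys. \textbf{369} (1921), 253--287.

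\bibitem{FST} A.-H.~Fan, J.~Schmeling and S.~Troubetzkoy, \emph{A multifractal mass transference principle for Gibbs measures
with applications to dynamical Diophantine approximation}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 1173--1219.

\bibitem{GSW} L.~Guth, N.~Solomon and H.~Wang, \emph{Incidence estimates for well spaced tubes},
Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

\bibitem{HR} H.~Halberstam and H.-E.~Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{HSSZ} M.~Hauke, A.~Shubin, E.~Stefanescu and A.~Zafeiropoulos, \emph{Circle coverings driven by arithmetic sequences:
a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.

\bibitem{KKLM} S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~A.~Margulis, \emph{Singular systems of linear forms and
non-escape of mass in the space of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

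\bibitem{LRT} C.~Lutsko, N.~Rome and N.~Technau, \emph{Poissonian correlations of $\alpha n^d$ mod $1$}, arXiv:2605.06974.

\bibitem{PY} Y.~Peres and B.~Yang, \emph{Maximal gaps for dilated lacunary integer sequences}, arXiv:2606.28860.

\bibitem{Ro} K.~F.~Roth, \emph{On a problem of Heilbronn, II}, Proc. London Math. Soc. (3) \textbf{25} (1972), 193--212.

\bibitem{Sh} L.~A.~Shepp, \emph{Covering the circle with random arcs}, Israel J. Math. \textbf{11} (1972), 328--345.

\bibitem{Shu} A.~Shubin, \emph{Pair correlation of $\alpha n^\theta$ for random $\theta$}, arXiv:2606.03781.

\bibitem{TY} N.~Technau and N.~Yesha, \emph{On the correlations of $n^\alpha$ mod $1$},
J. Eur. Math. Soc. \textbf{25} (2023), 4123--4154.

\end{thebibliography}

\end{document}
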